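\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{define}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{examp}[proposition]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\I}{{\mathbb I}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\X}{{\mathfrak X}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Br}{\mathit{Br}}
\newcommand{\NJ}{\mathit{NJ}}

\title{Proper Jordan schemes exist. A short proof via one homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
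\maketitle

\begin{abstract}
A Jordan scheme is a partition of the square of a finite set into
symmetric relations, one of them the identity, whose adjacency
matrices span a space closed under the product $A*B=\frac12(AB+BA)$.
It is proper if it does not arise by symmetrizing an association
scheme. Klin, Muzychuk and Reichard answered a question of Cameron by
proving that proper Jordan schemes exist. Their tool is a switching of
colors in certain non-commutative association schemes.

We give a short proof of their theorem. The switching turns out to be
a homomorphism of the associative adjacency algebra. Closure under the
Jordan product therefore needs no verification, and properness is seen
from two columns of one matrix. The same argument covers the rank 5
schemes of order $3(q+1)$, where $q\equiv1\pmod 3$ is a prime power,
and their analogues of larger rank.
\end{abstract}

\section{Introduction}\label{sec:intro}

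The product of two real symmetric matrices $A$ and $B$ need not be
symmetric, but their \emph{Jordan product}
\[
A*B=\tfrac12(AB+BA)
\]
always is. If this product replaces the usual one in the axioms of a
symmetric association scheme (AS), one arrives at the notion of a
\emph{Jordan scheme}. Every AS gives a Jordan scheme when each of its
relations is merged with its transpose. P.J. Cameron \cite{Cam03} asked
whether there are further examples. These are called \emph{proper}.

M. Klin, M. Muzychuk and S. Reichard \cite{KliMR19} found such
examples. They start from an AS with three thin and three thick
relations, split its points into a small ``island'' and a large
``continent'', and interchange two colors on the edges between these
parts. Their main result \cite[Theorem 16.4, Corollary 16.5]{KliMR19}
says that the three possible interchanges give isomorphic proper Jordan
schemes of rank 5. Hence a proper Jordan scheme of rank 5 and order
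$3(q+1)$ exists for each prime power $q\equiv1\pmod3$
\cite[Theorem 17.6]{KliMR19}. An extension from three to $l$ thick
relations is announced in Section 18 of that text, and the switching
is developed further in \cite[Section 5]{MuzRK22}.

Here these results are proved anew, for all $l\ge3$ at once. The idea
is as follows. Reversing the signs of all indices is an automorphism of
the adjacency algebra of the initial AS. Let the algebra act through
this automorphism on the module generated by one point, and as before
on the orthogonal complement. The new action is again a representation,
and it sends the thick relations exactly to the switched ones.

Section \ref{sec:prelim} recalls the definitions, and Section
\ref{sec:model} describes the switching. The whole proof of the main
Theorem \ref{thm:main} is in Section \ref{sec:proof}. Section
\ref{sec:series} constructs the initial AS's and yields the infinite
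series. Credits and a comparison with earlier work are in Section
\ref{sec:history}, and Section \ref{sec:concl} has some final comments.

\section{Preliminaries}\label{sec:prelim}

Let $\Omega$ be a set of $n$ points. We identify a relation on $\Omega$
with its adjacency matrix over $\mathbb R$. A \emph{color graph} of
order $n$ and rank $r$ is a partition of $\Omega^2$ into $r$ non-empty
\emph{basic relations}, or \emph{colors}.

\begin{define}
Consider a color graph in which the identity $\I$ is a color, and let
$\A$ be the linear span of its colors.
\begin{enumerate}
\item It is an \emph{association scheme} if the transpose of each color
is a color and $\A$ is closed under the usual product. Then $\A$ is its
\emph{adjacency algebra}.
\item It is a \emph{Jordan scheme} if all colors are symmetric and $\A$
is closed under the Jordan product.
\end{enumerate}
\end{define}

The \emph{symmetrization} of an AS has the colors $R\cup R^T$, where $R$
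runs over the basic relations. They span the space of all symmetric
matrices in $\A$, so they form a Jordan scheme. A Jordan scheme not
obtainable in this way is \emph{proper}. Nothing changes if arbitrary
coherent configurations are symmetrized, because symmetrization never
merges two reflexive relations.

We need one standard fact about an AS:
\begin{equation}\label{eq:columns}
\text{any two columns of a matrix from $\A$ have the same multiset of entries.}
\end{equation}
Indeed, the column sums of a basic matrix $R$ are the diagonal entries
of $R^TR\in\A$. These are all equal, since $\I$ is a color.

\section{The model ``Island and Continent''}\label{sec:model}

Let $l\ge3$ and $\lambda\ge1$ be integers, $m=l\lambda+1$ and
$n=l(m+1)$. All indices belong to $\Z_l$. Let $\X_n$ be an AS of order
$n$ with $l$ \emph{thin} relations $R_i$ of valency 1, where $R_0=\I$,
and $l$ symmetric \emph{thick} relations $\Delta_i$ of valency $m$.
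Put $\Delta=\sum_i\Delta_i$ and assume that
\begin{equation}\label{eq:table}
R_iR_j=R_{i+j},\qquad R_i\Delta_j=\Delta_{i+j},\qquad
\Delta_jR_i=\Delta_{j-i},\qquad
\Delta_i\Delta_j=mR_{i-j}+\lambda\Delta.
\end{equation}
For $l=3$ this is the setting of \cite[Sections 15, 16]{KliMR19}. We
write $\A$ for the adjacency algebra of $\X_n$ and $\NJ_n$ for its
symmetrization. The colors of $\NJ_n$ are the relations
$R_i\cup R_{-i}$ and $\Delta_i$, so its rank is
$\lfloor 3l/2\rfloor+1$.

The union of the thin relations is an equivalence with classes of size
$l$. Choose any class and call it the \emph{island}. The other points
form the \emph{continent}. Let $Z$ be the diagonal $(0,1)$-matrix whose
ones mark the island. No thick edge lies inside the island. Hence
$\Delta_i$ is the sum of the \emph{bridge}
\[
\Br_i=\Delta_iZ+Z\Delta_i,
\]
which consists of its edges between the island and the continent, and
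of its restriction $T_i=\Delta_i-\Br_i$ to the continent.

\begin{define}
For $k\in\Z_l$ the \emph{switched} color graph $J_{n,k}$ has the colors
$R_i\cup R_{-i}$ and $T_i+\Br_{2k-i}$, where $i\in\Z_l$.
\end{define}

Thus for $l=3$ the bridge $\Br_k$ stays in place and the other two are
interchanged. The thick colors of $J_{n,0}$ will be denoted by
$\Delta'_i=T_i+\Br_{-i}$.

\section{Switching provides a proper Jordan scheme}\label{sec:proof}

Let $e$ be the characteristic column vector of a point of the island,
and put
\[
u_i=R_ie,\qquad v_i=\Delta_ie.
\]
These are the characteristic vectors of the cells of a partition of
$\Omega$. The $u_i$ describe the $l$ single points of the island, and
the $v_i$ split the continent into $l$ cells of size $m$. Let $P$ be the
orthogonal projection onto their span $W=\A e$, that is, the operator of
averaging over each cell. The space $W$ is $\A$-invariant. So is
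$W^\perp$, because $\A$ is closed under transposition. Therefore $P$
commutes with every matrix in $\A$.

The table \eqref{eq:table} is preserved when all indices change sign.
So $R_i\mapsto R_{-i}$, $\Delta_i\mapsto\Delta_{-i}$ defines an
automorphism $\theta$ of the algebra $\A$. For $A\in\A$ set
\[
\varphi(A)=A(\I-P)+\theta(A)P=A+\bigl(\theta(A)-A\bigr)P.
\]

\begin{lemma}\label{lem:hom}
\begin{enumerate}
\item\label{it:mult} $\varphi(AB)=\varphi(A)\varphi(B)$ for all $A,B\in\A$.
\item\label{it:thin} $\varphi$ fixes $\Delta$ and each color $R_i\cup R_{-i}$.
\item\label{it:thick} $\varphi(\Delta_i)=\Delta'_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\varphi$ is the direct sum of two representations of $\A$,
namely $A\mapsto A$ on $W^\perp$ and $A\mapsto\theta(A)$ on $W$. This
gives \ref{it:mult}). Part \ref{it:thin}) holds because $\theta$ fixes
these matrices.

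For \ref{it:thick}) put $Y=\Delta_{-i}-\Delta_i$. Then
$\varphi(\Delta_i)=\Delta_i+YP$ and $\Delta'_i=\Delta_i+YZ+ZY$, so we
have to show that
\[
YP=YZ+ZY.
\]
By \eqref{eq:table},
\[
Yu_j=v_{-i-j}-v_{i-j},\qquad Yv_j=m(u_{-i-j}-u_{i-j}).
\]
Thus, if $w$ is one of the vectors $u_j$, $v_j$, then one of $w$ and
$Yw$ is supported on the island and the other on the continent. Hence
$(YZ+ZY)w=Yw=YPw$. If $w\in W^\perp$, then also $Yw\in W^\perp$. Vectors
in $W^\perp$ are orthogonal to all $u_j$, so they vanish on the island.
Hence $(YZ+ZY)w=0=YPw$.
\end{proof}

\begin{theorem}\label{thm:main}
The color graph $J_{n,0}$ is a proper Jordan scheme of order $n$ and
rank $\lfloor 3l/2\rfloor+1$. It has the same structure constants as
$\NJ_n$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:hom}, the linear map $\varphi$ preserves Jordan
products and sends the colors of $\NJ_n$ bijectively to those of
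$J_{n,0}$. So $J_{n,0}$ is a Jordan scheme with the same structure
constants.

Suppose that $J_{n,0}$ is the symmetrization of an AS with adjacency
algebra $\mathcal C$. Applying $\varphi$ to
$\Delta_1\Delta_0=mR_1+\lambda\Delta$, we get
$\Delta'_1\Delta'_0=m\varphi(R_1)+\lambda\Delta$. Since $\mathcal C$
contains all $\Delta'_i$ and their sum $\Delta$, it contains
\[
M=\varphi(R_1)=R_1+(R_{-1}-R_1)P.
\]
Let $f$ be the characteristic vector of a point in the cell $v_0$. Then
$Pe=e$ and $Pf=v_0/m$, so two of the columns of $M$ are
\[
Me=u_{-1}\qquad\text{and}\qquad Mf=R_1f+\frac1m\,(v_{-1}-v_1).
\]
The first is integral. The second is not, because $m>1$ and, as
$l\ge3$, the cells $v_{-1}$ and $v_1$ are distinct. This contradicts
\eqref{eq:columns}.
\end{proof}

\begin{corollary}\label{cor:iso}
All $J_{n,k}$, $k\in\Z_l$, are combinatorially isomorphic proper Jordan
schemes. Each graph $\Delta'_i$ is isomorphic to $\Delta_i$.
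\end{corollary}

\begin{proof}
The permutation matrix $H_t=R_tZ+(\I-Z)$ rotates the island and fixes
the continent pointwise. Conjugation $A\mapsto H_tAH_t^{-1}$ fixes all
$R_i$ and $T_i$, and by \eqref{eq:table} it sends $\Br_i$ to
$\Br_{i+t}$. For $t=2k$ it maps $J_{n,0}$ to $J_{n,k}$. For $t=2i$ it
maps $\Delta'_i$ to $\Delta_i$.
\end{proof}

\begin{remark}
The thick relations must really be thick. If $m=1$, then $P=\I$ and the
switching only renames the colors of $\NJ_n$. For $l=3$ this is the
degenerate scheme of order 6 from \cite[Section 21]{KliMR19}.
\end{remark}

\section{Infinite series of proper Jordan schemes}\label{sec:series}

It remains to supply the schemes $\X_n$. The construction is known (see
Section \ref{sec:history}), and we include its verification.

Let $q$ be a prime power, $g$ a generator of $\F_q^*$, and $l\ge3$ a
divisor of $q-1$. Let $K=\langle g^l\rangle$, a group of order
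$\lambda=(q-1)/l$. Assume that $-1\in K$, which means that $q$ or
$\lambda$ is even. Let $\Omega$ be the set of orbits $Kx$ of non-zero
vectors $x\in\F_q^2$, so that $|\Omega|=l(q+1)$. Define
\[
R_i=\{(Kx,Ky)\mid x\in g^iKy\},\qquad
\Delta_i=\{(Kx,Ky)\mid \det(x,y)\in g^iK\}.
\]

\begin{proposition}\label{prop:field}
These relations form an AS which satisfies the assumptions of Section
\ref{sec:model} with $m=q$.
\end{proposition}

\begin{proof}
The relations partition $\Omega^2$. We have $R_0=\I$ and
$R_i^T=R_{-i}$, and $\Delta_i$ is symmetric because $-1\in K$. The first
three rules in \eqref{eq:table} follow from the definitions and the
bilinearity of the determinant.

The $(Kx,Ky)$-entry of $\Delta_i\Delta_j$ is $N/\lambda$, where $N$ is
the number of vectors $z$ with
\[
\det(x,z)\in g^iK,\qquad \det(z,y)\in g^jK.
\]
If $x$ and $y$ are linearly independent, then
$z\mapsto(\det(x,z),\det(z,y))$ is a bijection of $\F_q^2$, and so
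$N=\lambda^2$. If $x=cy$, then $\det(x,z)=-c\det(z,y)$. In this case
$N=q\lambda$ when $c\in g^{i-j}K$, and $N=0$ otherwise. Thus
$\Delta_i\Delta_j=qR_{i-j}+\lambda\Delta$. In particular, $\Delta_i$ has
valency $q$.
\end{proof}

\begin{theorem}\label{thm:series}
Let $q$ be a prime power and $l\ge3$ a divisor of $q-1$ such that $q$ or
$(q-1)/l$ is even. Then switching in the above AS gives a proper Jordan
scheme of order $l(q+1)$ and rank $\lfloor 3l/2\rfloor+1$. In
particular, each prime power $q\equiv1\pmod3$ gives a proper Jordan
scheme of order $3(q+1)$ and rank 5.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:main} to the AS of Proposition \ref{prop:field}.
For odd $l$ the parity condition holds automatically.
\end{proof}

\begin{corollary}
There are infinitely many proper Jordan schemes of rank 5, and there
are proper Jordan schemes of arbitrarily large rank.
\end{corollary}

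\begin{proof}
Take $q=4^s$, $s\ge1$, with $l=3$ and with $l=q-1$, respectively.
\end{proof}

\begin{examp}
The pairs $(q,l)=(4,3)$, $(7,3)$, $(9,4)$ give the orders 15, 24, 40 and
the ranks 5, 5, 7. In the first case the points are the 15 non-zero
vectors of $\F_4^2$, and the island consists of those on a fixed line.
Pairs of distinct proportional vectors form one color. An independent
pair $(x,y)$ gets the color $\det(x,y)$ if both vectors are on the
continent, and the color $\det(x,y)^{-1}$ otherwise.
\end{examp}

\section{Historical remarks}\label{sec:history}

\subsection{Proper Jordan schemes}

\begin{itemize}
\item The use of the Jordan product in this context goes back to
B.V. Shah \cite{Sha59}; see also the book \cite{Bai04} by R.A. Bailey.

\item The switching, its terminology and the existence results above are
due to Klin, Muzychuk and Reichard \cite{KliMR19,MuzRK22}. Two further
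ideas are taken from \cite{KliMR19}: the rotation of the island in
Corollary \ref{cor:iso}, and the use of a product of two thick colors to
tell the island from the continent.

\item The proof in \cite{KliMR19} has two separate parts. First the
switched graphs are shown to be antipodal distance regular covers, and a
criterion specific to three thick colors gives the Jordan property. Then
five block matrix identities and the Schur--Wielandt principle show that
the coherent closure is inhomogeneous. In our proof both parts rest on
the single identity $YP=YZ+ZY$. No product of switched matrices is
computed directly, and the value of $l$ plays no role beyond
$1\ne-1$ in $\Z_l$.

\item Other constructions are known. A. Hanaki and M. Yoshikawa
\cite{HanY25} found two proper schemes, of orders 16 and 32. S. Suda
\cite{Sud26} constructed rank 5 examples of order $2(q^2+q+1)$, where
$q$ is a prime power and $q^2+q+1$ is a prime congruent to 1 modulo 4.
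Thin Jordan schemes, not necessarily symmetric, are classified in
\cite{MuzPW26}. These papers concern different schemes and do not give
Theorem \ref{thm:main} or Theorem \ref{thm:series}.
\end{itemize}

\subsection{Sources of the tools}

\begin{itemize}
\item The graphs $\Delta_i$ of Section \ref{sec:series} go back to
R. Mathon \cite{Mat75}. The AS's formed by them are studied by Reichard
\cite{Rei20} under the name of Tatra schemes.

\item The space $W$ is the primary module, familiar from the work of
P. Terwilliger \cite{Ter92}.

\item Changing a matrix by means of an orthogonal transformation adapted
to a partition of the vertices is the principle of Godsil--McKay
switching \cite{GodM82}. The last discussion in \cite{KliMR19} suggests
that methods of this type \cite{AbiH12,WanQH19} might produce algebraic
isomorphisms of Jordan schemes, without carrying this out. Our
contribution is Lemma \ref{lem:hom} and the proof based on it. To our
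knowledge, this description of the bridge switching has not appeared
before.
\end{itemize}

\section{Concluding discussion}\label{sec:concl}

\begin{itemize}
\item The link with Godsil--McKay switching can be made explicit. Let
$Q$ be the orthogonal involution with $u_i\mapsto u_{-i}$ and
$v_i\mapsto v_{-i}$ that is the identity on $W^\perp$. Then
$QBe=\theta(B)e$ for $B\in\A$, whence $\varphi(A)=QAQ$. So the proper
scheme $J_{n,0}$ and the non-proper scheme $\NJ_n$ are orthogonally
conjugate, color by color. Conjugation by $Q$ sends each
$R_i\cup R_{-i}$ to itself, but it does not send $R_1$ to a
$(0,1)$-matrix.

\item Section \ref{sec:proof} remains valid if $\Z_l$ is replaced by any
finite abelian group that has an element $a\ne-a$. One uses $R_a$ in
place of $R_1$, and only the formula for the rank changes.

\item Section 20 of \cite{KliMR19} outlines, without proof, a different
construction of order $\binom{3^d+1}{2}$; see \cite[Section 4]{MuzRK22}.
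It is independent of the switching theorem and is not treated here.
\end{itemize}

\end{document}
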